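# Shortest Rerouting Sequences in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rerouting sequence transforms one shortest $s$–$t$ path of a graph into another by exchanging one vertex at a time, such that all intermediate paths are shortest paths, too. In general graphs, exponentially many steps can be necessary, and minimizing their number is NP-hard. For planar graphs, it is known how to decide in polynomial time whether a rerouting sequence exists.

We study the problem of finding a rerouting sequence with the minimum number of steps in a planar graph, and we solve it in polynomial time. We also show that, in an $n$-vertex planar graph, such a sequence has $O(n^2)$ steps. This bound is tight.

**Keywords:** reconfiguration · shortest path · planar graph · lattice

## 1 Introduction

A *rerouting sequence* between two shortest $s$–$t$ paths $P$ and $Q$ of an unweighted graph $G$ is a sequence of shortest $s$–$t$ paths that starts with $P$, ends with $Q$, and in which consecutive paths differ in one vertex. Each such change is a *step*, and the *length* of the sequence is its number of steps. There are two basic questions: whether a rerouting sequence exists, and how short it can be.

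Kamiński, Medvedev, and Milanič [9] introduced the problem. They showed that the minimum length can be exponential and that it is NP-hard to compute, even when it is known to be polynomial. Deciding existence is PSPACE-complete [3], even for graphs of bounded bandwidth [11]. It is tractable for, among others, claw-free graphs [3], grids [1], and circle graphs [8]. Shortest sequences are understood for fewer classes, such as chordal graphs [3] and hypercubes [8].

In 2012, Bonsma [4] showed that existence can be decided in polynomial time for planar graphs. His algorithm does not address the length of the sequence. To our knowledge, the complexity of minimizing the length has remained open for planar graphs, and so has the worst-case length. We settle both questions.

**Layers and their cover.** Let $G$ be planar, and let $d$ be the distance between $s$ and $t$. We delete all vertices and edges that lie on no shortest $s$–$t$ path. By their distance from $s$, the remaining vertices form *layers* $L_0=\{s\},L_1,\dots,L_d=\{t\}$. A vertex of $L_i$ has *lower* neighbors in $L_{i-1}$ and *upper* neighbors in $L_{i+1}$. We write $P_i$ for the vertex of $P$ in $L_i$.

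The case $d\le 2$ is trivial, and an inner layer with only one vertex splits the instance into two independent ones. We therefore assume that $d\ge3$ and that $n_i=|L_i|\ge2$ for $1\le i\le d-1$. For $1\le i\le d-2$, let $B_i$ be the bipartite graph induced by $L_i\cup L_{i+1}$.

One can picture $G$ on a cylinder, with one circle per layer. Unrolling the cylinder gives the following. Proofs of statements with a ⋆ are deferred to the appendix.

**Proposition 1 (⋆).** *The graph $G-\{s,t\}$ has a covering graph whose $i$-th layer is a copy of $\mathbb Z$ that projects to $L_i$ modulo $n_i$. The translation $\tau$, which adds $n_i$ in layer $i$, is an automorphism, and the following holds.*

- **(C1)** *No two edges $xy$ and $x'y'$ between the same two layers satisfy $x<x'$ and $y>y'$.*
- **(C2)** *The neighbors of a vertex $v$ in an adjacent layer form an interval, called a* fan *of $v$. An interior vertex of this fan has no other neighbor in the layer of $v$.*
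- **(C3)** *The lift of $B_i$ is a forest in which each vertex has at most two neighbors that are not leaves.*
- **(C4)** *Any two edges $xy$ and $x'y'$ between layers $i$ and $i+1$ satisfy $|(x'-x)/n_i-(y'-y)/n_{i+1}|\le1$.*

We regard a lifted path through layers $p,\dots,q$ as an integer vector $X=(X_p,\dots,X_q)$. By (C1), these vectors form a distributive lattice under the coordinatewise maximum $\vee$ and minimum $\wedge$.

**Tracks and routes.** A *track* of layer $i$ is a sequence of vertices of $L_i$ that leads from $P_i$ to $Q_i$. Its entries are *visits*. We always merge consecutive visits to the same vertex. The length $|W|$ of a track $W$ is its number of changes.

A *route* for $B_i$ is a sequence of edges $e_0,\dots,e_m$ of $B_i$ that leads from $P_iP_{i+1}$ to $Q_iQ_{i+1}$ and in which consecutive edges share exactly one vertex. Write $e_j=x_jy_j$ with $x_j\in L_i$, and set $e_{m+1}=e_m$. A track of layer $i$ *fits* the route if it is a concatenation of *portions*, one for each $j\in\{0,\dots,m\}$, such that the portion of $e_j$ leads from $x_j$ to $x_{j+1}$ and uses only neighbors of $y_j$. Portions may have length zero. For layer $i+1$, the roles of $x$ and $y$ are exchanged. We use the same terms for parts of tracks and routes.

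A *scheme* consists of a track for each inner layer and a route for each $B_i$ such that the tracks of layers $i$ and $i+1$ fit the route for $B_i$. Its length is the total length of its tracks. A *run* is the edge sequence of a non-backtracking walk in $B_i$ or, equivalently, of a path in its lift.

**Closely related work.** Bonsma [4] also uses dynamic programming over the layers. He identified the main obstacle, namely steps across a 4-cycle that separates $s$ from $t$. Once he has reached a path through such a cycle, he solves the two sides independently. This preserves existence but not length, because one step in the shared layer can serve both sides.

Lattices of paths in planar graphs are classical; see [2, 10]. Eppstein et al. [7] decomposed a related lattice, that of regular edge labelings, along separating 4-cycles. Chaplick et al. [6] computed shortest paths in that lattice by passing through the meet of the two endpoints. Proposition 3 below uses the same principle, with the join. Following the walk of each single vertex in a covering graph is a technique from recoloring [5, 12].

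**Contribution.** We show that some shortest rerouting sequence is described by a scheme in which every route consists of a bounded number of runs (Sects. 2.1–2.3). This yields the bound $O(dn)$ on its length and a polynomial-time algorithm (Sect. 2.4). The degree of the polynomial is large. We then give instances that need $\Omega(n^2)$ steps (Sect. 3). Our arguments rest on the following two facts.

**Proposition 2 (⋆).** *The tracks of a rerouting sequence are the tracks of a scheme. Conversely, every scheme is* realized *by a rerouting sequence with the same tracks that passes through the edges of each route in order and performs the two portions of $e_j$ between $e_j$ and $e_{j+1}$.*

**Proposition 3 (⋆).** *Consider a sequence of lifted paths from $X$ to $Y$ in which consecutive paths differ in at most one layer. There is such a sequence from $X$ to $Y$ in which each layer moves monotonically and uses only vertices that it uses in the given sequence. In any such monotone sequence, the tracks of layers $i$ and $i+1$ fit the run from $X_iX_{i+1}$ to $Y_iY_{i+1}$.*

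## 2 Rerouting between Shortest Paths

Assume that $P$ can be rerouted to $Q$. Take the tracks of a shortest rerouting sequence. For each $i$, choose a route for $B_i$ with the fewest edges that both of its tracks fit, and fix the portions. Throughout this section, $S$ is a rerouting sequence that realizes this scheme. In particular, $S$ is shortest.

A vertex of degree two can occur in a track of $S$ only as the first or the last visit. Indeed, its two neighbors stay in place from the step that enters it to the step that leaves it, so any other visit could be omitted.

### 2.1 Rerouting across a Separating 4-Cycle

Consider a step that replaces $u,x,w$ by $u,x',w$, where $x,x'\in L_p$ and $2\le p\le d-2$. The step is a *jump* if the 4-cycle $u,x,w,x'$ does not lift to a cycle. A layer in which $S$ makes a jump is a *jump layer*. All other inner layers, including layers $1$ and $d-1$, are *ordinary*.

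Fix a jump in layer $p$, with lower vertex $u$ and upper vertex $w$. A *gap* is the interval of the lifted layer $p$ that ranges from the rightmost neighbor of a lift of $w$ to the leftmost neighbor of the next lift of $w$. All gaps are translates of each other. Let $a,b\in L_p$ be the projections of the two ends of a gap, and let $U\subseteq L_p$ be the projection of its interior.

**Lemma 4.** *(i) The gaps are pairwise disjoint, and $U$ consists of the vertices of $L_p$ that are not adjacent to $w$. Every vertex of the lifted layer $p+1$ that is not a lift of $w$ has its lower fan inside a gap.*

*(ii) The vertex $u$ is adjacent to $a$ and $b$, and it is the only lower neighbor of each vertex in $U$.*

*Proof.* The lower fan of a lift of $w$ has at least two vertices, and the fans of different lifts are disjoint. Hence (i) follows from (C1) and (C2).

For (ii), lift the walk $w,x,u,x',w$. It connects two different lifts of $w$. Thus the upper fan of the lift of $u$ contains a whole gap, and we apply (C2). ∎

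We call a track of layer $p$ *supported* if, together with the tracks of $S$ in layers $1,\dots,p-1$, it arises from a sequence of shortest paths from $s$ to $L_p$ in which one vertex changes at a time. The edges used by this sequence then provide routes for $B_1,\dots,B_{p-1}$. We need two operations.

> **(O1)** *Skipping.* Removing a visit to $U$, other than the first or last visit, keeps a track supported. By Lemma 4(ii), layer $p-1$ is at $u$ from the step that starts this visit to the step that ends it. So these two steps can be replaced by at most one.

> **(O2)** *Cutting a loop.* Suppose that a route for $B_p$ has $e_j=e_k=xy$ with $j<k$, and delete $e_{j+1},\dots,e_k$. The track of layer $p$ still fits if the portions of $e_j,\dots,e_{k-1}$ use only neighbors of $y$. If $y=w$, we can always achieve this by skipping.

Exchanging $s$ and $t$ gives the corresponding notions and statements for the other side of a jump layer.

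### 2.2 Rerouting between Consecutive Jump Layers

The jump layers cut $[1,d-1]$ into intervals $[p,q]$ with $p<q$, which we call *segments*. Consecutive segments share a jump layer. Fix a segment $[p,q]$, restrict $S$ to its layers, and lift the result step by step. A step strictly between layers $p$ and $q$ can be lifted because it is not a jump. A step in layer $p$ or $q$ is lifted within the fan of its one neighbor in the segment.

If $p$ is a jump layer, we use the notation of Sect. 2.1. If $q$ is a jump layer, let $u'\in L_{q-1}$ and $U'\subseteq L_q$ be the counterparts of $w$ and $U$. A vertex is *charged* if it lies in an ordinary layer of the segment, in $U$, or in $U'$.

We cut $S$ at the first and the last path that contains $w$, and likewise for $u'$, whenever these vertices are defined. This gives at most five *phases*, where consecutive phases share a path. A *return* is a step to a lifted charged vertex that has already been occupied in the same phase.

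**Proposition 5.** *A segment $[p,q]$ has at most 40 returns. The tracks of its ordinary layers have total length $O(d\sum_{i=p}^q n_i)$.*

The idea is to straighten each phase, which removes all returns. This can destroy opportunities that the rest of $S$ uses to move a jump layer. We show that 20 additional steps repair each jump layer, however often it was moved.

**Straightening.** Apply Proposition 3 to each phase. For $p\le i<q$, the resulting runs concatenate to a route $R_i$ for $B_i$. Each ordinary layer gets a new track that fits the adjacent routes. Within a phase, this track moves only to vertices that the old track used, and it never repeats a lifted vertex. So it is shorter than the old track by at least the number of returns in its layer.

Now let $p$ be a jump layer, let $W$ be its track in $S$, and let $R_p=(e_0,\dots,e_m)$ with $e_j=x_jy_j$. By the choice of the phases, $R_p$ contains an edge at $w$. We construct a supported track $W'$ that fits $R_p$.

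**Moves and excursions.** A *move* of $R_p$ is an index $j$ with $x_j\ne x_{j+1}$. Its *pivot* is $y_j=y_{j+1}$. To this move we *assign* the step at which $S$ first reaches the lifted vertex $x_{j+1}$ in the corresponding phase.

The run of a phase is a path in a forest, and $S$ connects the same two end edges within this forest. Hence the assigned step exists, and it is made while layer $p+1$ is at $y_j$. For the same reason, the assigned steps are distinct and occur in the same order as the moves. None of them is a return.

An *excursion* is a maximal stretch of edges of $R_p$ that are not incident to $w$, provided that it contains a move. Its *word* is the sequence of its lower vertices, with repetitions merged. By Lemma 4(i), the lifted word lies in one gap.

An excursion is *plain* if it is preceded and followed by edges at $w$ that belong to the run of one phase. Since a run is a path, its word then leads from one end of a gap through vertices of $U$ to the other end. Every other excursion meets each run only in an initial or a final stretch, and each such stretch has at most two lower vertices outside $U$. There are at most five runs. Thus the words of the non-plain excursions have, in total, at most 20 letters outside $U$.

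**Inserting the words.** Each excursion gets a *slot*, which is a step of $W$:

- If the excursion contains $e_0$, its slot is the first step of $W$.
- If it contains $e_m$, its slot is the last step of $W$.
- Otherwise, its slot is the step assigned to its last move.

Every slot is a step during which layer $p+1$ is not at $w$. In the third case, this holds because the pivot is not $w$. In the first case, the moves of the excursion are assigned to steps before the first path that contains $w$, so the first step of $W$ also precedes that path. The second case is symmetric.

Suppose that a slot replaces $z,x,y$ by $z,x',y$. We claim that $z$ is adjacent to all letters of the word of its excursion. Since $y\ne w$, the lifts of $x$ and $x'$ lie in one gap. If $x$ or $x'$ is in $U$, then $z=u$, and the claim follows from Lemma 4(ii).

Otherwise, $\{x,x'\}=\{a,b\}$, and it suffices to show that the word has no letter in $U$. The fan of $y$ contains the whole gap, so all vertices of $U$ have degree two. A letter in $U$ is either $x_0$ at the start of $R_p$, or it is reached by a move. In the former case, the slot is the first step of $W$ and $x\in U$, a contradiction. In the latter case, the assigned step enters a vertex of degree two, so it is the last step of $W$. Then $R_p$ has no later move, and the excursion contains $e_m$. Hence the slot is this step and $x'\in U$, again a contradiction. This proves the claim.

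By the claim, we can insert each word between the two visits $x$ and $x'$ of its slot and obtain a supported track. If $P_p\in U$, then some excursion contains $e_0$, and we regard the first visit of $W$ as the first letter of its word. We treat $Q_p\in U$ in the same way. Finally, we skip all other visits to $U$ that stem from $W$. Let $W'$ be the resulting supported track.

**Checking the fit.** Call the excursions and the moves with pivot $w$ the *items* of $R_p$. In $W'$, an excursion is represented by its word, and a move with pivot $w$ is represented by the visit that its assigned step starts. These occur in the same order as the items. All other visits of $W'$ are neighbors of $w$.

A word fits its excursion, with one step for each move. Now consider the part of $W'$ that leads up to an item, starting from the end of the previous item or from the beginning of $W'$. If the item is a move $j$, we make this part the portion of $e_j$. If the item is an excursion, the part starts and ends at the first letter of its word. We make it the portion of the edge at $w$ that precedes the excursion. If there is no such edge, the part has length zero by the choice of the slot.

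Similarly, the part of $W'$ after the last item has length zero if an excursion contains $e_m$. Otherwise, it becomes the portion of the last edge of $R_p$ at $w$. All remaining portions have length zero. Hence $W'$ fits $R_p$.

**Counting the steps.** Consider a plain excursion, say from $a$ to $b$. Its slot is the first arrival at the lifted $b$ in its phase, and $S$ has been at the lifted $a$ earlier in that phase. The interior of a gap can be entered only from its ends. So the last visit outside $U$ before the slot is to $a$, and no other slot lies in between. Therefore both end letters of the word merge with visits of $W$.

It follows that $W'$ has at most 20 more visits outside $U$ than $W$. Its steps into $U$ are moves of $R_p$. These are assigned to distinct steps of $W$ into $U$ that are not returns. We have shown the following.

**Lemma 6.** *If the jump layer $p$ has $r$ returns, then there is a supported track $W'$ that fits $R_p$ and satisfies $|W'|\le|W|-r+20$.*

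*Proof (of Proposition 5).* Straighten the segment, and apply Lemma 6 at each end that is a jump layer. Together with the unchanged tracks outside the segment, this gives a scheme. If the segment has $r$ returns, the length of this scheme is at most $|S|-r+40$. Since $S$ is shortest, Proposition 2 yields $r\le40$.

The same comparison shows that the old tracks of the ordinary layers are, in total, at most 40 steps longer than the new ones. Suppose that the segment has an ordinary layer, and consider a phase from $X$ to $Y$. It suffices to show that $|Y_i-X_i|\le(d+43)n_i$ for all $i$.

Otherwise, (C4) implies $Y\ge\tau^{43}X$ or $Y\le\tau^{-43}X$. By symmetry, assume the former. The path $Z=\tau^{-41}Y$ has the same projection as $Y$. Taking the meet of every path of the straightened phase with $Z$ gives a monotone sequence from $X$ to $Z$. A step in layer $i$ advances by less than $n_i$, so this saves at least 41 steps in each ordinary layer.

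Let $p$ be a jump layer. Since $Z\ge\tau^2X$, some lift of $w$ lies strictly between $X_{p+1}$ and $Z_{p+1}$. Let $e$ be its leftmost lower edge. The run from $X$ to $Z$ contains $e$, and the run from $X$ to $Y$ contains $e$ and $\tau^{41}e$. In $G$, the former thus arises from the latter by cutting a loop at an edge incident to $w$. By (O2), this does not lengthen $W'$. The same applies to layer $q$. We obtain a scheme of length at most $|S|+40-41$, a contradiction. ∎

### 2.3 Rerouting along Few Runs

We now keep the tracks of $S$ and bound the complexity of the routes. We first treat routes next to an ordinary layer.

**Lemma 7.** *Suppose that layer $i$ or layer $i+1$ is ordinary and has a track of length $k$. Then the tracks of these two layers fit a route that consists of at most 47 runs and has at most $2k+2$ edges.*

*Proof.* By symmetry, let layer $i+1$ be the ordinary one. Let $y_0,\dots,y_k$ be its lifted track in the segment that contains $[i,i+1]$. An index $0<j<k$ is a *reversal* if $y_{j-1}$ and $y_{j+1}$ lie on the same side of $y_j$.

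Suppose that $y_{j-1}\ne y_{j+1}$ at a reversal. Then one of these two vertices lies strictly between the ends of a step that is not a jump. By (C2), it has degree two in $G$, so it is the first or the last visit. This accounts for at most two reversals. If $y_{j-1}=y_{j+1}$, then the step to $y_{j+1}$ is a return, unless a new phase starts during the visit to $y_j$. By Proposition 5, there are at most $2+40+4=46$ reversals.

For $1\le j\le k$, let $x_j$ be the vertex of layer $i$ during the step to $y_j$. Let $x_0$ and $x_{k+1}$ be the first and the last vertex of layer $i$. The edges of the walk
$$x_0,y_0,x_1,y_1,\dots,y_k,x_{k+1},$$
with immediate repetitions listed once, form a route that both tracks fit. The walk backtracks only where $x_j=x_{j+1}$. For $j=0$ or $j=k$, we simply drop the repeated end vertex.

Suppose that $x_j=x_{j+1}$ for an index $0<j<k$ that is not a reversal. Then $y_j$ is interior to the fan of $x_j$, so layer $i$ cannot move during the visit to $y_j$. Both tracks therefore still fit if we omit the edge $x_jy_j$. After all these omissions, the walk backtracks only at reversals. ∎

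Between two adjacent jump layers, there may be no charged vertex at all. Here we use that the routes were chosen with the fewest edges.

**Lemma 8.** *If $p$ and $q=p+1$ are both jump layers, then the route $R$ chosen for $B_p$ consists of at most 811 runs and has $O(n_p+n_q)$ edges.*

*Proof.* Let $R=(e_0,\dots,e_m)$. We start with three observations.

(a) *Every visit to $U\cup U'$ is an end of a portion of $R$.* Otherwise, we could skip it and obtain a shorter scheme.

(b) *None of $e_1,\dots,e_{m-1}$ is incident to a leaf of $B_p$.* If, say, $x_j$ is a leaf, then $e_{j-1}$, $e_j$, and $e_{j+1}$ share $y_j$, and the upper portion of $e_j$ has length zero. So $e_j$ can be omitted.

Call the edges that are not incident to a leaf the *spine*. By (C3), each component of the lifted spine is a path. By (b), the lifted edges $e_1,\dots,e_{m-1}$ travel back and forth along such a path. We cut this sequence at its turning edges into *sweeps*, where consecutive sweeps share the turning edge. Each sweep is a run. Its length is its number of edges minus one.

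(c) *If the spine is a cycle with $\ell$ edges, then every sweep has fewer than $2\ell$ edges.* Otherwise, delete one full turn from the sweep. The vertices $w$ and $u'$ lie on the cycle. So the deletion cuts a loop at an edge incident to $w$, and the same route also results from cutting a loop at an edge incident to $u'$. Applying (O2) on both sides gives a shorter scheme, or the same tracks with a shorter route. Both are impossible.

By (c), every sweep has $O(n_p+n_q)$ edges. It remains to count the sweeps. We claim that, during any 18 consecutive sweeps, $S$ leaves some lifted charged vertex and enters it again.

*Case 1: One of the 16 inner sweeps is at most as long as both of its neighbors.* Call this sweep $\sigma$. Then $R$ contains a zigzag that traverses the edges of $\sigma$ three times. Let $R'$ be the route that traverses them only once. It arises from $R$ by cutting a loop at an arbitrary edge of $\sigma$, between its first and its third traversal. Suppose that the claim fails. We show that the lower track fits $R'$.

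First assume that $\sigma$ has a lower vertex in $U$. If $\sigma$ had a second lower vertex, then the first one would be left and entered again. So it is the only one, and the lower track stays there during the whole zigzag. Hence (O2) applies at any edge of $\sigma$.

Now assume that $\sigma$ has no lower vertex in $U$. By (a), the lower track avoids $U$ during the zigzag. If $\sigma$ has an edge at $w$, then (O2) applies at this edge. If not, then $\sigma$ stays in one gap, and the lower track stays in $\{a,b\}$. Since $w$ is not a leaf, (C3) shows that each of $a$ and $b$ has at most one spine edge that avoids $w$. Thus $\sigma$ consists of two edges $ay$ and $by$, and (O2) applies at either of them.

By symmetry, the upper track also fits $R'$. This contradicts the choice of $R$.

*Case 2: There is no such sweep.* Then the 18 lengths form a strictly increasing sequence followed by a strictly decreasing one. Each of the two contains at most eight lengths below 9. So there are two consecutive sweeps of length at least 9. Both traverse the eight edges at distances $2,\dots,9$ from their common turning edge.

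Suppose that none of these eight edges has its lower vertex in $U$. The only neighbors of $w$ that can lie on the spine are $a$ and $b$. So the lower vertices alternate between $a$ and $b$, and the spine is a 4-cycle. This contradicts (c). Hence one of the eight edges has its lower vertex in $U$. The lift of this vertex is not on the turning edge, so it is left and entered again. This proves the claim.

By the claim, every group of 18 consecutive sweeps contains a return or one of the at most four cuts between phases. By Proposition 5, there are at most 44 disjoint groups, and hence at most $45\cdot18-1=809$ sweeps. The edges $e_0$ and $e_m$ contribute two more runs. ∎

### 2.4 Rerouting with the Minimum Number of Steps

We now have all ingredients for our two main theorems.

**Theorem 9.** *Let $G$ be an $n$-vertex planar graph, and let $P$ and $Q$ be shortest $s$–$t$ paths of length $d$. If $P$ can be rerouted to $Q$, then $O(dn)$ steps suffice.*

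*Proof.* Combine the tracks of $S$ with the routes of Lemmas 7 and 8. By Proposition 5, the tracks of the ordinary layers have total length $O(dn)$. By the two lemmas, the routes then have $O(dn)$ edges in total.

In the track of a jump layer, every visit is an end of a portion for one of the two adjacent routes. Otherwise, we could omit it and obtain a shorter scheme. So these tracks also have total length $O(dn)$. ∎

**Theorem 10.** *Given a planar graph $G$ and two shortest $s$–$t$ paths $P$ and $Q$, we can compute in polynomial time a rerouting sequence from $P$ to $Q$ of minimum length, or report that none exists.*

*Proof.* Let $\mathcal R_i$ be the set of routes for $B_i$ that consist of at most 811 runs and have at most $Kn^2$ edges. Here $K$ is an absolute constant, given by the proof of Theorem 9. If a rerouting sequence exists, then some scheme of minimum length takes all of its routes from these sets.

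By (C3), a run is determined by its first two edges, its last edge, and its length. Hence each $\mathcal R_i$ has polynomial size and can be listed in polynomial time.

For $R\in\mathcal R_{i-1}$ and $R'\in\mathcal R_i$, let $c_i(R,R')$ be the minimum length of a track of layer $i$ that fits both routes, or $\infty$ if there is none. We find such a track as a shortest path in an auxiliary graph. Its nodes are the triples $(v,j,k)$ such that $v\in L_i$ is allowed in portion $j$ of $R$ and in portion $k$ of $R'$. Changing $v$ costs 1. Increasing $j$ by one is free and is permitted when $v$ is the prescribed end of portion $j$; the same holds for $k$. The path starts at $(P_i,0,0)$ and ends at $Q_i$ in the last portions of both routes. Layers $1$ and $d-1$ have only one adjacent route, and we define $c_1(R)$ and $c_{d-1}(R)$ accordingly.

It remains to minimize
$$c_1(R_1)+\sum_{i=2}^{d-2}c_i(R_{i-1},R_i)+c_{d-1}(R_{d-2})$$
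over all $(R_1,\dots,R_{d-2})\in\mathcal R_1\times\dots\times\mathcal R_{d-2}$. Dynamic programming over $i$ does this in polynomial time. If the minimum is infinite, no rerouting sequence exists. Otherwise, we obtain a scheme of minimum length, and Proposition 2 turns it into a shortest rerouting sequence. ∎

## 3 Rerouting with Quadratically Many Steps

We now show that the bound $O(n^2)$ implied by Theorem 9 is tight, even for instances without jumps.

**Theorem 11.** *For every $d\ge3$, there is a planar graph with $3d-1$ vertices and two shortest $s$–$t$ paths that can be rerouted into each other, but only with at least $\lfloor(d-1)^2/4\rfloor$ steps.*

*Proof.* Let each inner layer be a copy of $\mathbb Z_3$. Join vertex $x$ of layer $i$ to the vertices $x$ and $x+1$ of layer $i+1$. Join $s$ to all of layer $1$ and $t$ to all of layer $d-1$. Each $B_i$ is a 6-cycle that zigzags around the cylinder, so the graph is planar.

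Let $P_i=0$ and $Q_i=(i-1)\bmod 3$. To reroute $P$ to $Q$, do the following for $k=2,\dots,d-1$: increase the layers $d-1,d-2,\dots,k$ by one, in this order.

Replacing $\mathbb Z_3$ by $\mathbb Z$ gives a cover to which every step lifts, and each step changes one coordinate by exactly one. A lifted sequence that starts at the zero vector ends with the coordinates $i-1+3h$ for some integer $h$. Its length is therefore at least $\sum_{i=1}^{d-1}|i-1+3h|\ge\lfloor(d-1)^2/4\rfloor$. ∎

## 4 Concluding Remarks

Our proofs require only the union of the shortest $s$–$t$ paths to be planar. The degree of the polynomial in Theorem 10 is governed by the constant of Lemma 8, so the algorithm is far from practical. This constant comes from comparing $S$ with a scheme that may waste a few steps at each jump layer. An exact description of where a shortest sequence reverses direction might lead to a running time close to the quadratic output size.

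We used planarity to obtain a cyclic order on every layer. On other surfaces, some layers have no such order. It would be interesting to know whether shortest rerouting sequences can still be computed in polynomial time on every fixed surface.

## References

1. J. Asplund, K. Edoh, R. Haas, Y. Hristova, B. Novick, and B. Werner. Reconfiguration graphs of shortest paths. *Discrete Math.*, 341(10):2938–2948, 2018.
2. K. A. Baker and G. Grätzer. Zilber's theorem for planar lattices, revisited. arXiv:2104.13862, 2021.
3. P. Bonsma. The complexity of rerouting shortest paths. *Theoret. Comput. Sci.*, 510:1–12, 2013.
4. P. Bonsma. Rerouting shortest paths in planar graphs. In *FSTTCS 2012*, LIPIcs 18, pages 337–349. Journal version: *Discrete Appl. Math.*, 231:95–112, 2017.
5. L. Cereceda, J. van den Heuvel, and M. Johnson. Finding paths between 3-colorings. *J. Graph Theory*, 67(1):69–82, 2011.
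6. S. Chaplick, P. Kindermann, J. Klawitter, I. Rutter, and A. Wolff. Morphing rectangular duals. arXiv:2112.03040, 2021.
7. D. Eppstein, E. Mumford, B. Speckmann, and K. Verbeek. Area-universal and constrained rectangular layouts. *SIAM J. Comput.*, 41(3):537–564, 2012.
8. K. Gajjar, A. V. Jha, M. Kumar, and A. Lahiri. Reconfiguring shortest paths in graphs. In *AAAI 2022*. arXiv:2112.07499.
9. M. Kamiński, P. Medvedev, and M. Milanič. Shortest paths between shortest paths. *Theoret. Comput. Sci.*, 412(39):5205–5210, 2011.
10. J. Matuschke and B. Peis. Lattices and maximum flow algorithms in planar graphs. arXiv:1211.2189, 2012.
11. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.*, 93:1–10, 2018.
12. M. Wrochna. Homomorphism reconfiguration via homotopy. *SIAM J. Discrete Math.*, 34(1):328–350, 2020.

## Appendix

### A The Lattice of Lifted Paths

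In this section, we construct the cover and show how to straighten a sequence of lifted paths.

*Proof (of Proposition 1).* Embed $G$ in the sphere, and let $E_i$ be the set of edges between $L_i$ and $L_{i+1}$. This is a cut whose two sides are connected. So there is a simple closed curve $\gamma_i$ that crosses exactly the edges of $E_i$, each of them once. The cuts are nested, so we can choose these curves pairwise disjoint. We orient each curve such that $s$ lies on its left. This orders each $E_i$ cyclically.

The edges of $E_i$ at a vertex $x\in L_i$ are consecutive in this order. Otherwise, there are edges $e,f,e',f'$ in cyclic order such that only $e$ and $e'$ are incident to $x$. In the disk that is bounded by $\gamma_i$ and contains $s$, the edges $e$ and $e'$ are connected through $x$. The edges $f$ and $f'$ are connected through the lower layers, avoiding $x$. These two connections would have to cross. By symmetry, the edges at a vertex of $L_{i+1}$ are consecutive as well.

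Thus $\gamma_{i-1}$ and $\gamma_i$ each induce a cyclic order on $L_i$. Choosing one lower and one upper edge at every vertex of $L_i$ gives disjoint arcs across the annulus between the two curves. Hence the two orders agree, and we number $L_i$ modulo $n_i$ accordingly.

For $1\le i\le d-2$, repeat the cyclic list $E_i$ infinitely often in both directions. Label the lower endpoints along this list by integers that agree with the numbering modulo $n_i$ and that increase by one whenever the endpoint changes. Label the upper endpoints in the same way. Since $n_i,n_{i+1}\ge2$, one period increases the labels by $n_i$ and $n_{i+1}$, respectively. The labeled edges define a covering graph that is invariant under $\tau$ and satisfies (C1).

For (C2), consider a vertex between two neighbors of $v$. It has some neighbor in the layer of $v$, and (C1) forces every such neighbor to be $v$.

For (C3), suppose that the lift of $B_i$ contains a cycle, and take its leftmost edge $xy$. The two adjacent edges of the cycle are $xy'$ and $x'y$ with $y'>y$ and $x'>x$, which contradicts (C1). Moreover, by (C2), only the two ends of a fan can be non-leaves.

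If (C4) fails, then some integer $k$ lies strictly between the two ratios. Then $\tau^k(xy)$ and $x'y'$ violate (C1). ∎

*Proof (of Proposition 3).* Let $X=X^0,\dots,X^m=Y$ be the given sequence, and set
$$A^k=(X^0\vee\dots\vee X^k)\wedge(X\vee Y).$$
By (C1), each $A^k$ is a lifted path. The sequence $A^0,\dots,A^m$ is non-decreasing and leads from $X$ to $X\vee Y$. Consecutive paths differ in at most one layer, and all coordinates occur in the given sequence.

The same construction for the reversed sequence leads from $Y$ to $X\vee Y$. We follow the first sequence forward and the second one backward. Layer $i$ moves only in the first half if $X_i\le Y_i$, and only in the second half otherwise. So it moves monotonically.

Now take any monotone sequence from $X$ to $Y$. Group the steps of layers $i$ and $i+1$ into maximal blocks of steps in the same layer. A block moves one end of the current edge within the fan of the other end. By monotonicity, it finishes at a different vertex than it starts. The blocks alternate between the two layers. Hence the edges before, between, and after the blocks form a non-backtracking walk. By (C3), this is the run from $X_iX_{i+1}$ to $Y_iY_{i+1}$, and the blocks are the required portions. ∎

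### B From Schemes to Rerouting Sequences

*Proof (of Proposition 2).* Given a rerouting sequence, let the route for $B_i$ list the edges that the sequence uses between layers $i$ and $i+1$. Both tracks fit this route, with portions of length at most one.

Conversely, consider a scheme and its route for $B_i$. For each $j$, at least one of the two portions of $e_j$ ends where it starts. We perform this portion first and the other one afterwards. This interleaves the tracks of layers $i$ and $i+1$ such that their current vertices are always adjacent.

We combine these interleavings by induction on $i$. Suppose that the steps of layers $1,\dots,i$ have been ordered. We insert the steps of layer $i+1$ among those of layer $i$ as their interleaving prescribes. This does not change the relative order of the steps already placed. In the end, the vertices of any two consecutive inner layers are adjacent at all times. Since $s$ is adjacent to all of $L_1$ and $t$ to all of $L_{d-1}$, we obtain a rerouting sequence that realizes the scheme. ∎
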